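\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{An Elementary Analysis of PhaseLift for Spherical Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
PhaseLift reconstructs a signal in $\CC^d$ from amplitude measurements by semidefinite programming. Gross, Krahmer and Kueng proved that it succeeds when $\mathcal{O}(t\,d^{1+2/t}\log^2 d)$ measurement vectors are drawn from a complex projective $t$-design with $t\geq 3$. We give a short proof of their theorem. One diagonalization reduces it to the positivity of a bounded scalar average indexed by pairs of orthonormal vectors, and this positivity follows from the inequalities of Hoeffding and Markov. The proof needs no golfing scheme, matrix concentration or empirical process theory. It also gives more: $\mathcal{O}(d)$ samples from any $3$-design suffice to recover all signals simultaneously.
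\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is \emph{phase retrieval}: a vector $x\in\CC^d$ is to be determined, up to a global phase, from the numbers
\begin{equation}\label{eq:data}
y_0=\|x\|_{\ell_2}^2,\qquad y_i=|\langle a_i,x\rangle|^2,\quad i=1,\dots,m,
\end{equation}
where the vectors $a_i\in\CC^d$ are known. These data depend linearly on the matrix $xx^*$ \cite{BBCE}, and the \emph{PhaseLift} algorithm \cite{CESV,CSV} looks for that matrix with a semidefinite program. For Gaussian $a_i$, Cand\`es and Li \cite{CL} showed that $\mathcal{O}(d)$ measurements are enough.

Gross, Krahmer and Kueng \cite{GKK} replaced the Gaussian vectors by samples from a \emph{$t$-design}, a finite set that shares its low-order moments with the uniform distribution on the sphere. Their result is Theorem~\ref{thm:main} below. To prove it, they establish injectivity on a tangent space and build an approximate dual certificate by the golfing scheme, using two truncations, two operator Bernstein inequalities and third-order tensor contractions.

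\subsection{Later proofs for designs}

Kueng, Rauhut and Terstiege \cite{KRT} approached the problem through Mendelson's small ball method \cite{Men} and obtained the rate $\mathcal{O}(d\log d)$ for $t\geq4$. The same rate was proved for Clifford orbits, which are particular $3$-designs, in \cite{KZG}, and for all $3$-designs by Gilles \cite{Gil}.

The argument of \cite{Gil} is the simplest proof of the whole of Theorem~\ref{thm:main} that we know of. Besides the null space theory of \cite{KKRT}, it has three probabilistic ingredients:
\begin{itemize}
\item the small ball theorem, which rests on symmetrization, the contraction principle and the bounded differences inequality;
\item a Paley--Zygmund inequality, together with an estimate of $\EE|\langle a,Za\rangle|^3$ for matrices $Z$ of arbitrary rank;
\item a bound on the operator norm of a Rademacher sum of the $a_ia_i^*$ \cite[Proposition~13]{KRT}, which rests on the noncommutative Khintchine and matrix Chernoff inequalities.
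\end{itemize}
Our proof uses none of these. The small ball arguments do have a wider scope, since they also treat signals of higher rank.

Two recent papers reach a linear number of samples. Huang and Li \cite{HL} remove the logarithm for $4$-designs by combining the small ball method with results on heavy-tailed covariance estimation. Yang, Xiao and Zhu \cite{YXZ} show that $\mathcal{O}(d)$ samples from a $3$-design, completed to a quantum measurement, stably distinguish pure states from one another. For PhaseLift one must also exclude competitors of higher rank.

\subsection{Main results}

Our goal is the following statement.

\begin{theorem}[Main Theorem of \cite{GKK}]\label{thm:main}
There is a universal constant $C$ with the following property. Let $t\geq3$, $\omega\geq1$ and $x\in\CC^d$, and let $a_1,\dots,a_m$ be independent and uniformly distributed on a $t$-design in $\CC^d$. If
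\[
m\geq C\,\omega\, t\, d^{1+2/t}\log^2 d,
\]
then with probability at least $1-\mathrm{e}^{-\omega}$ the PhaseLift program \eqref{eq:phaselift} for the data \eqref{eq:data} has $xx^*$ as its only solution.
\end{theorem}

The argument leads directly to a stronger one.

\begin{theorem}[Uniform recovery at a linear rate]\label{thm:uniform}
Let $d\geq2$, $t\geq3$ and $\omega>0$, let the $a_i$ be as above, and suppose that
\[
m\geq 360^2\,(29d+\omega).
\]
Then with probability at least $1-\mathrm{e}^{-\omega}$,
\begin{equation}\label{eq:stable}
\|X'-xx^*\|_1\leq\frac{120\,d}{m}\sum_{i=1}^m\Big|\langle a_i,X'a_i\rangle-|\langle a_i,x\rangle|^2\Big|
\end{equation}
for all $x\in\CC^d$ and all positive semidefinite $X'$ with $\tr X'=\|x\|_{\ell_2}^2$.
\end{theorem}

The order $d$ is optimal, since it is needed even for injectivity \cite{HMW}. We have not seen this rate stated for PhaseLift with general $3$-designs, although it may also be obtainable by combining \cite{Gil} with \cite{HL}. The constants are not optimized.

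The idea is as follows. Proofs by dual certificate split the error $\Delta=X'-xx^*$ into blocks along $x$ and $x^\perp$, and much of their effort goes into the off-diagonal blocks. We split $\Delta$ along its own negative eigenvector $u$ instead. Then there are no off-diagonal blocks, and $\Delta$ is a nonnegative combination of matrices $vv^*-uu^*$ with $v\perp u$. We add up the measurements of $\Delta$ with weights that depend only on $u$ and favor those $a_i$ which have a small overlap with $u$. By linearity, it is enough to show that this sum is positive for each $vv^*-uu^*$. This is a question about two vectors, and scalar tools answer it.

Several ingredients have precedents. That PhaseLift can be analyzed as a feasibility problem was observed in \cite{CL,DH}. Counting the negative eigenvalues of $\Delta$ is standard in quantum state tomography \cite{Chen,Car}. Weights that are truncated functions of an overlap occur in the dual certificates of \cite{CSV,CL,GKK}, where the overlap is taken with $x$. Our volume argument is an elementary version of the PAC-Bayesian smoothing that Oliveira \cite{Oli} and Mourtada \cite{Mou} apply to sample covariance matrices.

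\subsection{Outlook}

The proof depends on $\Delta$ having only one negative eigenvalue. It therefore does not settle the conjecture of \cite{Gil} that $3$-designs recover matrices of rank $r$ at a sampling rate linear in $r$. Like Theorem~\ref{thm:main}, it also assumes that $\|x\|_{\ell_2}$ is known.

\section{Technical Background and Notation}

\subsection{Vectors and matrices}

For a Hermitian matrix $Z$, the trace norm $\|Z\|_1$ is the sum of the absolute values of the eigenvalues, and $Z\geq0$ means that $Z$ is positive semidefinite. We write $s_+=\max(s,0)$. The symbol $\vol$ denotes Lebesgue measure on $\CC^d\times\CC^d\cong\mathbb{R}^{4d}$, and
\[
\Theta=\big\{(u,v)\in\CC^d\times\CC^d:\ \|u\|_{\ell_2}=\|v\|_{\ell_2}=1,\ \langle u,v\rangle=0\big\}
\]
is the set of orthonormal pairs. Unless stated otherwise, $d\geq2$.

\subsection{Complex projective designs}

Let $P_{\Sym^k}$ be the orthogonal projection onto the symmetric subspace of $(\CC^d)^{\otimes k}$.

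\begin{definition}[\cite{Sco,GKK}]
A finite set of unit vectors in $\CC^d$ is a \emph{$t$-design} if a uniformly random element $a$ of it satisfies, for $k=t$,
\begin{equation}\label{eq:design}
\EE\big[(aa^*)^{\otimes k}\big]=\binom{d+k-1}{k}^{-1}P_{\Sym^k}.
\end{equation}
\end{definition}

By Schur's lemma, the right-hand side is the average of $(ww^*)^{\otimes k}$ over the unit sphere. Taking partial traces therefore gives \eqref{eq:design} for every $k\leq t$.

Let $t\geq3$ and $(u,v)\in\Theta$. We evaluate the quadratic forms in \eqref{eq:design} at $u^{\otimes k}$, which is symmetric, and at $u\otimes v$, whose symmetric part has squared norm $1/2$. This gives
\begin{equation}\label{eq:moments}
\EE|\langle a,u\rangle|^{2k}=\binom{d+k-1}{k}^{-1}\quad(k=1,2,3),
\qquad
\EE|\langle a,u\rangle|^2|\langle a,v\rangle|^2=\frac1{d(d+1)}.
\end{equation}
We need nothing else about designs.

\subsection{A large deviation bound}

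We use Hoeffding's inequality \cite[Theorem~2]{Hoe}. If $S$ is the average of $m$ independent real random variables with values in an interval of length $L$, then for every $s>0$,
\begin{equation}\label{eq:hoeffding}
\Pr\big[S\leq\EE S-s\big]\leq\exp(-2ms^2/L^2).
\end{equation}

\section{Problem Setup}

\subsection{The convex program}

In the form considered in \cite{GKK}, where $y_0$ is scaled to $1$, PhaseLift reads
\begin{equation}\label{eq:phaselift}
\begin{aligned}
\text{minimize}\quad&\|X'\|_1\\
\text{subject to}\quad&X'\geq0,\quad \tr X'=y_0,\quad \langle a_i,X'a_i\rangle=y_i\quad(i=1,\dots,m).
\end{aligned}
\end{equation}
The matrix $xx^*$ is feasible and determines $x$ up to a global phase. We will show that no other matrix is feasible.

\subsection{The test function}

For $z,w\in\CC$, define
\[
p(z)=(1-|z|^2)_+\in[0,1],\qquad f(z,w)=p(z)\big(p(z)-p(w)\big).
\]
Rescale the measurement vectors to $b_i=\sqrt{d/6}\;a_i$. The proof studies a single random function on $\CC^d\times\CC^d$, namely
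\[
S(u,v)=\frac1m\sum_{i=1}^m f\big(\langle b_i,u\rangle,\langle b_i,v\rangle\big).
\]

\begin{lemma}[Properties of $f$]\label{lem:f}
Write $\xi=|z|^2$ and $\eta=|w|^2$. Then
\begin{enumerate}
\item[(a)] $f(z,w)\leq p(z)(\eta-\xi)$;
\item[(b)] $f(z,w)\geq(1-\xi)(\eta-\xi)-\frac14(\xi^3+\eta^3)$;
\item[(c)] $-\frac14\leq f\leq1$, and $|f(z,w)-f(z',w')|\leq4|z-z'|+2|w-w'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\geq0$ we have $s(s-1)_+\leq s^3/4$, because $s(s-2)^2\geq0$. If $\xi\geq1$, then $f=p(z)=0$ and $(1-\xi)(\eta-\xi)\leq\xi(\xi-1)\leq\xi^3/4$. If $\xi<1$, then $p(z)=1-\xi$ and
\[
(1-\xi)(\eta-\xi)-f(z,w)=(1-\xi)(\eta-1)_+\in[0,\eta^3/4].
\]
In both cases (a) and (b) follow.

For (c), note that $p(z)=1-\min(|z|,1)^2$ is $2$-Lipschitz. On $[0,1]^2$, the function $\alpha(\alpha-\beta)$ takes values in $[-\frac14,1]$, and its partial derivatives in $\alpha$ and $\beta$ have modulus at most $2$ and $1$, respectively.
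\end{proof}

\section{Convex Geometry / Reduction to Orthonormal Pairs}

From now on $\eps=1/360$.

\begin{definition}[Pair condition]
The vectors $a_1,\dots,a_m$ satisfy the \emph{pair condition} if $S(u,v)\geq\eps$ for all $(u,v)\in\Theta$.
\end{definition}

\begin{proposition}\label{prop:geometry}
Under the pair condition, \eqref{eq:stable} holds for all $x\in\CC^d$ and all $X'\geq0$ with $\tr X'=\|x\|_{\ell_2}^2$.
\end{proposition}

\begin{proof}
The quadratic form of $\Delta=X'-xx^*$ is nonnegative on $x^\perp$, so $\Delta$ has at most one negative eigenvalue, counted with multiplicity. Choose an orthonormal eigenbasis $u,v_1,\dots,v_{d-1}$ in which $u$ belongs to the smallest eigenvalue. The eigenvalues $\lambda_j$ of the $v_j$ are then nonnegative. Since $\tr\Delta=0$,
\[
\Delta=\sum_j\lambda_j\,(v_jv_j^*-uu^*)\qquad\text{and}\qquad\|\Delta\|_1=2\sum_j\lambda_j.
\]
Using $0\leq p\leq1$ and then Lemma~\ref{lem:f}(a), we get
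\begin{align*}
\frac{d}{6m}\sum_i|\langle a_i,\Delta a_i\rangle|
&\geq\frac1m\sum_i p(\langle b_i,u\rangle)\,\langle b_i,\Delta b_i\rangle\\
&=\sum_j\frac{\lambda_j}{m}\sum_i p(\langle b_i,u\rangle)\big(|\langle b_i,v_j\rangle|^2-|\langle b_i,u\rangle|^2\big)\\
&\geq\sum_j\lambda_j\,S(u,v_j)\ \geq\ \frac\eps2\,\|\Delta\|_1.
\end{align*}
This is \eqref{eq:stable}, because $1/(3\eps)=120$.
\end{proof}

\section{Establishing the Pair Condition}

Let the $a_i$ be independent and uniform on a $t$-design with $t\geq3$. We begin with the mean of $S$.

\begin{lemma}[Positive mean]\label{lem:mean}
For every $(u,v)\in\Theta$ we have $\EE S(u,v)\geq1/72=5\eps$.
\end{lemma}

\begin{proof}
Put $\xi=|\langle b_1,u\rangle|^2$, $\eta=|\langle b_1,v\rangle|^2$ and $\kappa=\frac{d}{36(d+1)}$. By \eqref{eq:moments},
\[
\EE\xi=\EE\eta,\qquad\EE\xi^2=2\kappa,\qquad\EE\xi\eta=\kappa,\qquad\EE\xi^3=\EE\eta^3=\frac{\kappa d}{d+2}.
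\]
Lemma~\ref{lem:f}(b) and $d\geq2$ now give
\[
\EE S(u,v)\geq\kappa-\frac{\kappa d}{2(d+2)}=\frac1{72}\cdot\frac{d^2+4d}{d^2+3d+2}\geq\frac1{72}.\qedhere
\]
\end{proof}

To control all pairs at once we compare volumes. The set where $S$ is small has exponentially small expected volume, but a single bad pair forces it to contain half of a neighborhood of fixed radius.

\begin{proposition}\label{prop:pairs}
The pair condition fails with probability at most $\exp(29d-\eps^2m)$.
\end{proposition}

\begin{proof}
Let $B_r$ be the set of all $h=(h_1,h_2)\in\CC^d\times\CC^d$ with $\|h_1\|_{\ell_2},\|h_2\|_{\ell_2}\leq r$, and put $\delta=\eps/3$. By Lemma~\ref{lem:f}(c), for all $\theta,h\in\CC^d\times\CC^d$,
\begin{equation}\label{eq:perturb}
|S(\theta+h)-S(\theta)|\leq R(h):=\frac1m\sum_{i=1}^m\big(4|\langle b_i,h_1\rangle|+2|\langle b_i,h_2\rangle|\big).
\end{equation}
The mean of $R(h)$ is at most $\eps$ in each of two situations:
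\begin{enumerate}
\item[(i)] $h\in B_\delta$ is fixed and the $a_i$ are random;
\item[(ii)] the $a_i$ are fixed and $h$ is uniformly distributed on $B_\delta$.
\end{enumerate}
Indeed, $|\langle a_i,h_j\rangle|^2$ has mean at most $\delta^2/d$, by \eqref{eq:moments} in case (i) and by unitary invariance in case (ii). By Cauchy--Schwarz, $|\langle b_i,h_j\rangle|$ has mean at most $\delta/\sqrt6$, and so $R(h)$ has mean at most $\sqrt6\,\delta\leq\eps$.

Now consider the random compact set
\[
N=\{\theta'\in\Theta+B_\delta:\ S(\theta')\leq3\eps\}\subset B_{1+\delta}.
\]
Every fixed $\theta'\in\Theta+B_\delta$ has $\EE S(\theta')\geq4\eps$, by Lemma~\ref{lem:mean}, \eqref{eq:perturb} and (i). Hoeffding's inequality \eqref{eq:hoeffding} with $L=5/4$ gives $\Pr[\theta'\in N]\leq\mathrm{e}^{-\eps^2m}$. Integrating over $\theta'$, we obtain
\[
\EE\vol(N)\leq\mathrm{e}^{-\eps^2m}\vol(B_{1+\delta}).
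\]

On the other hand, fix a sample for which the pair condition fails, say $S(\theta)<\eps$ with $\theta\in\Theta$. By (ii) and Markov's inequality, $R(h)\leq2\eps$ on at least half of $B_\delta$. For these $h$, \eqref{eq:perturb} shows that $\theta+h\in N$. Hence $\vol(N)\geq\frac12\vol(B_\delta)$.

A second use of Markov's inequality bounds the probability of failure by
\[
\frac{2\,\EE\vol(N)}{\vol(B_\delta)}\leq2\Big(1+\frac1\delta\Big)^{4d}\mathrm{e}^{-\eps^2m}\leq\mathrm{e}^{29d-\eps^2m},
\]
since $1+1/\delta=1081<\mathrm{e}^7$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The hypothesis says that $\eps^2m\geq29d+\omega$. By Proposition~\ref{prop:pairs}, the pair condition holds with probability at least $1-\mathrm{e}^{-\omega}$, and Proposition~\ref{prop:geometry} then gives \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
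If $d=1$, the trace constraint alone determines $X'$. Let $d\geq2$ and take $C=30\cdot360^2$. Since $t\,d^{2/t}\log^2d\geq3\log^22>1$ and $\omega\geq1$, we have
\[
m\geq360^2\cdot30\,\omega d\geq360^2\,(29d+\omega).
\]
So \eqref{eq:stable} holds with probability at least $1-\mathrm{e}^{-\omega}$. Its right-hand side vanishes whenever $X'$ is feasible for \eqref{eq:phaselift}. Thus $xx^*$ is the only feasible point, and hence the only solution.
\end{proof}

\section{Conclusion}

The recovery guarantee of \cite{GKK} follows from one diagonalization, the four scalar moments in \eqref{eq:moments} and a comparison of volumes. The resulting sampling rate is linear in $d$ already for $t=3$, a case singled out as an open problem in \cite{GKK}.

The proof also shows what each order of the design contributes. The second moments create the gap $\EE\xi^2-\EE\xi\eta=\kappa$ that separates $u$ from the vectors orthogonal to it. The third moment enters once, in Lemma~\ref{lem:mean}, to show that at least half of this gap survives truncation. Some assumption beyond the second moments is unavoidable, because there are $2$-designs that require on the order of $d^2$ samples \cite[Theorem~2]{GKK}.

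\begin{thebibliography}{99}

\bibitem{BBCE} R.~Balan, B.~G.~Bodmann, P.~G.~Casazza and D.~Edidin, ``Painless reconstruction from magnitudes of frame coefficients,'' \emph{J. Fourier Anal. Appl.}, vol.~15, 2009.

\bibitem{CESV} E.~J.~Cand\`es, Y.~C.~Eldar, T.~Strohmer and V.~Voroninski, ``Phase retrieval via matrix completion,'' \emph{SIAM J. Imaging Sci.}, vol.~6, 2013.

\bibitem{CSV} E.~J.~Cand\`es, T.~Strohmer and V.~Voroninski, ``PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming,'' \emph{Comm. Pure Appl. Math.}, vol.~66, 2013. arXiv:1109.4499.

\bibitem{CL} E.~J.~Cand\`es and X.~Li, ``Solving quadratic equations via PhaseLift when there are about as many equations as unknowns,'' \emph{Found. Comput. Math.}, vol.~14, 2014. arXiv:1208.6247.

\bibitem{GKK} D.~Gross, F.~Krahmer and R.~Kueng, ``A partial derandomization of PhaseLift using spherical designs,'' \emph{J. Fourier Anal. Appl.}, vol.~21, 2015. arXiv:1310.2267.

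\bibitem{KRT} R.~Kueng, H.~Rauhut and U.~Terstiege, ``Low rank matrix recovery from rank one measurements,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~42, 2017. arXiv:1410.6913.

\bibitem{Men} S.~Mendelson, ``Learning without concentration,'' \emph{J. ACM}, vol.~62, 2015.

\bibitem{KZG} R.~Kueng, H.~Zhu and D.~Gross, ``Low rank matrix recovery from Clifford orbits,'' arXiv:1610.08070, 2016.

\bibitem{Gil} T.~Gilles, ``Stable low-rank matrix recovery from 3-designs,'' arXiv:2512.11642, 2025.

\bibitem{KKRT} M.~Kabanava, R.~Kueng, H.~Rauhut and U.~Terstiege, ``Stable low-rank matrix recovery via null space properties,'' \emph{Inf. Inference}, vol.~5, 2016. arXiv:1507.07184.

\bibitem{HL} G.~Huang and S.~Li, ``Low-rank matrix recovery via heavy-tailed quadratic sampling,'' arXiv:2607.08671, 2026.

\bibitem{YXZ} Z.~Yang, B.~Xiao and H.~Zhu, ``Sharp uniform Fisher information bounds from projective designs,'' arXiv:2611.17288, 2026.

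\bibitem{HMW} T.~Heinosaari, L.~Mazzarella and M.~M.~Wolf, ``Quantum tomography under prior information,'' \emph{Comm. Math. Phys.}, vol.~318, 2013.

\bibitem{DH} L.~Demanet and P.~Hand, ``Stable optimizationless recovery from phaseless linear measurements,'' \emph{J. Fourier Anal. Appl.}, vol.~20, 2014.

\bibitem{Chen} J.~Chen, H.~Dawkins, Z.~Ji, N.~Johnston, D.~Kribs, F.~Shultz and B.~Zeng, ``Uniqueness of quantum states compatible with given measurement results,'' arXiv:1212.3503, 2012.

\bibitem{Car} C.~Carmeli, T.~Heinosaari, M.~Kech, J.~Schultz and A.~Toigo, ``Efficient pure state quantum tomography from five orthonormal bases,'' arXiv:1604.02970, 2016.

\bibitem{Oli} R.~I.~Oliveira, ``The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties,'' arXiv:1312.2903, 2013.

\bibitem{Mou} J.~Mourtada, ``Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices,'' \emph{Ann. Statist.}, vol.~50, 2022. arXiv:1912.10754.

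\bibitem{Sco} A.~J.~Scott, ``Tight informationally complete quantum measurements,'' \emph{J. Phys. A}, vol.~39, 2006.

\bibitem{Hoe} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, 1963.

\end{thebibliography}

\end{document}
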